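\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\s}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\B}{\mathfrak B}
\newcommand{\mO}{\mathcal O}
\newcommand{\mH}{\mathcal H}
\newcommand{\mE}{\mathcal E}
\newcommand{\mR}{\mathcal R}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Ac}{\mathcal A}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
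\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title[Module categories over pointed Hopf algebras over $\s_n$]
{Representations of the category of modules over pointed Hopf algebras over $\s_3$, $\s_4$ and $\s_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the exact indecomposable module categories over $\Rep(H)$, where $H$ is any lifting, over any finite group, of the finite-dimensional Nichols algebras of the transpositions in $\s_3$, $\s_4$, $\s_5$ or of the $4$-cycles in $\s_4$. This extends and corrects the classification of Garc\'\i a Iglesias and Mombelli. The classifying data obey finitely many compatibility conditions, which we solve for the Nichols algebra of dimension $12$.
\end{abstract}

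\maketitle

\section{Introduction}

A module category $\Mo$ over a finite tensor category $\mathcal C$ is \emph{exact} \cite{EO} if the projective objects of $\mathcal C$ send every object of $\Mo$ to a projective one. Exact module categories play the role of representations of $\mathcal C$. The indecomposable ones determine the tensor categories Morita equivalent to $\mathcal C$, and they include its fiber functors.

\medbreak

Their classification has been studied, among other cases, for the representations of
\begin{itemize}
\item[1.] finite groups and their Drinfeld doubles \cite{O},
\item[2.] finite supergroups and Taft algebras \cite{EO},
\item[3.] the small quantum group $u_q(\mathfrak{sl}_2)$ \cite{M1}, \cite{NSS},
\item[4.] liftings of quantum linear spaces \cite{M2}, \cite{FMM},
\item[5.] pointed Hopf algebras over $\s_3$ and $\s_4$ \cite{GM}.
\end{itemize}

Our aim is to carry the last item to $\s_5$ and to arbitrary finite groups, and to complete it for $\s_3$ and $\s_4$. Let $(X,q)$ be one of the racks with cocycle
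\begin{equation}\label{list}
(\mO_2^n,-1),\quad (\mO_2^n,\chi)\quad (n=3,4,5),\qquad (\mO_4^4,-1),
\end{equation}
let $V$ be a principal realization of $(X,q)$ over a finite group $G$, and let $H$ be any Hopf algebra with $\gr H=\B(V)\#\ku G$. This covers all non-trivial finite-dimensional pointed Hopf algebras over $\s_3$ and $\s_4$ \cite{AHS}, \cite{GG}, and the families over $\s_5$ constructed in \cite{GG}. There are no non-trivial ones over $\s_n$ for $n\ge6$ \cite{A+}. The main result, Theorem \ref{main}, is a bijection between equivalence classes of exact indecomposable module categories over $\Rep(H)$ and isomorphism classes of triples consisting of
\begin{itemize}
\item a twisted group algebra $S=\ku_\psi F$ of a subgroup $F\le G$,
\item a $G$-graded $S$-subbimodule $W\subseteq V\ot S$,
\item a compatible family $\xi$ of constant terms for the defining relations of the algebra generated by $S$ and $W$ (Definition \ref{def:comp}).
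\end{itemize}

In \cite[Theorem 7.11]{GM} the place of $W$ is taken by a subset of $X$. That theorem rests on the assertion \cite[Theorem 3.2]{GM}, quoted from \cite{M2}, that the relevant graded comodule algebras are smash products $\mathcal K\#\ku_\psi F$ with $\mathcal K\subseteq\B(V)$. The assertion fails, because $W$ may be generated by sums $\sum_i x_is_i$ with coefficients $s_i\in S$. Over abelian groups, generators of this kind appear in \cite{FMM}. In our setting they give projective lines of module categories, and families built from Dunkl elements, that are missing from \cite{GM}. Deformations of cubic relations are missing as well, already for $\s_3$; see Remark \ref{rmk:missing}.

The key step is Theorem \ref{degree1}: every graded subcomodule algebra of $\B(V)\#S$ containing $S$ is generated in degrees $0$ and $1$. For $F=1$ this question was treated in \cite[Theorem 6.7]{GM} over $\s_3$ and $\s_4$, and for general racks by Heckenberger and Sch\"afer \cite{HS}; see also \cite{BLM}. For $F\ne1$ there can be infinitely many $W$. We treat them all at once, by combining divisibility of Hilbert series with a positivity property of the braiding.

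When $\dim\B(V)=12$ we solve the conditions on $\xi$ for every $G$, and for $G=\s_3$ we list the resulting sixteen families. For the larger Nichols algebras we determine all pairs $(S,W)$ and, for graded $H$, write the conditions on $\xi$ as a finite recursive system. We do not solve that system for every $W$.

\medbreak

The paper is organized as follows. Section \ref{sec:rep} describes the graded comodule algebras attached to module categories, and Section \ref{sec:morita} recalls when two comodule algebras give the same module category. Section \ref{sec:pointed} collects what we need about the Nichols algebras \eqref{list}. Generation in degree one is proved in Section \ref{sec:coideal}. Section \ref{sec:main} contains the classification and the examples. A computation with the braid group on three strands is left to the Appendix.

\section{Preliminaries and notation}

The field $\ku$ is algebraically closed of characteristic zero. We write $\mO_j^n$ for the class of $j$-cycles in $\s_n$, and ${}_A\Mo$ for the category of finite-dimensional left $A$-modules. Coactions are on the left and are denoted by $\lambda$. A nonzero $H$-comodule algebra is \emph{right $H$-simple} if it has no nonzero proper costable right ideal. Its \emph{Loewy series} is $A_n=\lambda^{-1}(H_n\ot A)$, where $(H_n)$ is the coradical filtration. For pointed $H$, $\gr A$ is a graded $\gr H$-comodule algebra with socle $A_0$ \cite[Section 4]{M1}.

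Let $G$ be a finite group and $V\in{}^G_G\mathcal{YD}$, with braiding $c$ and $\dim\B(V)<\infty$. Set $\mH=\B(V)\#\ku G$. The word \emph{degree} refers to gradings by non-negative integers, with components $M(n)$. For gradings by $G$ we say \emph{$G$-degree} and write $M_g$.

An $\mH$-comodule $M$ is $G$-graded through the projection $\mH\to\ku G$. The projection $\mH\to\mH(1)=V\ot\ku G$ followed by $\id\ot\varepsilon$ turns the coaction into a map $\partial:M\to V\ot M$. The algebra $\mH^*$ is generated in degrees $0$ and $1$. Hence a $G$-graded subspace $M'$ is a subcomodule if and only if $\partial M'\subseteq V\ot M'$. In a comodule algebra,
\begin{equation}\label{leibniz}
\partial(ab)=\partial(a)\,b+a\,\partial(b),
\end{equation}
where $a(v\ot b)=g\cdot v\ot ab$ for $a$ of $G$-degree $g$. On $\B(V)(n)$ the iterate $\partial^n$ is the injection induced by the quantum symmetrizer $\Omega_n\in\End(V^{\ot n})$.

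Throughout, $H$ is a Hopf algebra with $\gr H=\mH$. We fix a Hopf algebra surjection $T(V)\#\ku G\to H$ lifting the projection onto $\mH$ \cite[Proposition 2.4]{AV}. It identifies $H_1$ with $\mH(0)\oplus\mH(1)$ as a coalgebra and as a $\ku G$-bimodule.

\section{Representations of tensor categories}\label{sec:rep}

If $A$ is a finite-dimensional right $H$-simple comodule algebra, then ${}_A\Mo$ is an exact indecomposable module category over $\Rep(H)$, and all such module categories arise in this way \cite[Proposition 1.20, Theorem 3.3]{AM}. From now on, right $H$-simple comodule algebras are assumed to be finite-dimensional.

A nonzero $G$-homogeneous element of $A_0$ generates a costable right ideal, so it is invertible. Therefore $A_0$ is a twisted group algebra $\ku_\psi F$ with $F\le G$.

\subsection{Graded bimodules}\label{sub:bimod}

Fix $S=\ku_\psi F$, with basis $(e_f)_{f\in F}$. Let $\mE$ be the category of $G$-graded $S$-bimodules, with the bimodule maps that preserve $G$-degrees. It is monoidal under $\ot_S$, and semisimple by averaging. A $G$-graded $S$-module $M$ is free, of rank $\rk M=\dim M/|F|$. For graded $M$ put $\Hilb_M=\sum_n\rk M(n)\,t^n$.

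Let $T(V)\#S$ be the smash product, in which $e_fv=(f\cdot v)e_f$. It is a comodule algebra over $H$, and also over $\mH$, by
\begin{equation}\label{coaction}
\lambda(e_f)=f\ot e_f,\qquad \lambda(v)=v\ot1+g\ot v\quad(v\in V_g).
\end{equation}
Its component of degree one is the object $V_S=V\ot S$ of $\mE$, where $ve_f$ has $G$-degree $gf$ for $v\in V_g$. Its component of degree $n$ is $V_S^{\ot_Sn}=V^{\ot n}\ot S$. The quotient $R_S=\B(V)\#S$ is an $\mH$-comodule algebra with socle $S$.

The subobjects of $V_S$ are described as in \cite{O}. The group $F\cap gFg^{-1}$ acts projectively on $(V_S)_g$ by $u\mapsto e_f\,u\,e_{g^{-1}fg}^{-1}$. A subobject amounts to a choice of invariant subspace of $(V_S)_g$ for one $g$ in each double coset $FgF$. So the subobjects form a finite union of products of Grassmannians.

For a subobject $W\subseteq V_S$, let $T_S(W)\subseteq T(V)\#S$ and $K_W\subseteq R_S$ be the subalgebras generated by $S$ and $W$. Both are subcomodules, by \eqref{coaction}, and the first is the tensor algebra of $W$ over $S$.

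\subsection{Module categories over pointed Hopf algebras}

We call a graded subcomodule algebra $K\subseteq R_S$ with $K(0)=S$ a \emph{homogeneous subalgebra}. It is right $\mH$-simple, since a nonzero subcomodule meets the socle and so contains some $e_f$. The following statement replaces \cite[Theorem 3.2]{GM}; the map in its proof is the one used in \cite{M1}.

\begin{prop}\label{embed}
Let $B$ be a graded $\mH$-comodule algebra whose socle is $B(0)=S$. Then $B$ is canonically isomorphic to a homogeneous subalgebra of $R_S$, by a map that equals $\partial$ in degree one. This applies to $B=\gr A$ for every right $H$-simple $A$ with $A_0=S$.
\end{prop}

\begin{proof}
Compose $\lambda$ with the projection $B\to S$ on the second factor. This is a map of graded comodule algebras from $B$ to the cotensor product $\mH\square_{\ku G}S$. The latter is isomorphic to $R_S$ by $xf\ot e_f\mapsto xe_f$. The map is the identity on the socle, hence injective.
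\end{proof}

\begin{lema}\label{divide}
Let $K\subseteq K'$ be homogeneous subalgebras of $R_S$. Then $K'$ is a projective right $K$-module, and $\Hilb_{K'}=\Hilb_Q\Hilb_K$, where $Q=K'\ot_KS$.
\end{lema}

\begin{proof}
Relative Hopf modules over a finite-dimensional $\mH$-simple comodule algebra are projective \cite[Theorem 3.5]{Sk}. Since $K(0)=S$ is semisimple, the graded projective module $K'$ is isomorphic to $Q\ot_SK$. Each $Q(n)$ is $G$-graded, hence free over $S$.
\end{proof}

\section{Equivariant equivalence of comodule algebras}\label{sec:morita}

For $g\in G$, let ${}^gA$ be the algebra $A$ with coaction $a\mapsto ga_{(-1)}g^{-1}\ot a_{(0)}$. The next result is \cite[Theorem 4.2]{GM}; see also \cite{NSS}. We include a short proof that does not depend on the form of $\gr A$.

\begin{teo}\label{morita}
Let $A,A'$ be right $H$-simple. Then ${}_A\Mo\simeq{}_{A'}\Mo$ as module categories over $\Rep(H)$ if and only if $A'\simeq{}^gA$ for some $g\in G$.
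\end{teo}

\begin{proof}
An equivalence comes from an invertible equivariant bimodule $P\in{}^H_{A'}\Mo_A$ \cite[Proposition 1.24]{AM}. The subobjects of $P$ in ${}^H\Mo_A$ correspond to the costable right ideals of $A'$, so $P$ is simple in that category. As $H$ is pointed, there are $g\in G$ and $0\ne m\in P$ with $\lambda(m)=g\ot m$. The map $A\to P$, $a\mapsto ma$, has costable kernel and image, so it is bijective. Since $A'\simeq\End_A(P)$, the rule $a'm=m\beta(a')$ defines an algebra isomorphism $\beta:A'\to A$. Applying $\lambda$ to this rule shows that $\beta:A'\to{}^gA$ is colinear.

Conversely, the action of $g$ on $H$-modules makes the identity functor ${}_A\Mo\to{}_{{}^gA}\Mo$ a module functor.
\end{proof}

\section{Pointed Hopf algebras over $\s_3$, $\s_4$ and $\s_5$}\label{sec:pointed}

From now on $(X,q)$ belongs to \eqref{list}. The rack operation $\rhd$ is conjugation. For $a<b$, the cocycle $\chi$ takes the value $1$ at $(\sigma,(ab))$ if $\sigma(a)<\sigma(b)$, and $-1$ otherwise. We assume that $V$ is a \emph{principal realization} of $(X,q)$ over $G$. This means that $V$ has a basis $(x_i)_{i\in X}$ with $x_i$ of $G$-degree $g_i$, that $G$ permutes the lines $\ku x_i$, and that $g_i\cdot x_j=q_{ij}x_{i\rhd j}$. For $\mO_2^3$ the two cocycles differ only by a change of sign of $x_{(13)}$.

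The map $(i,j)\mapsto(i\rhd j,i)$ has orbits of size $m\le3$ on $X\times X$, and $(-c)^m=\id$ on the span of such an orbit \cite[Section 5.2]{GM}. Hence $c$ has finite order, and
\begin{equation}\label{eigen}
\text{every eigenvalue of $c$ on $\im(1+c)$ is $1$ or a primitive sixth root of $1$.}
\end{equation}

The algebra $\B(V)$ is quadratic, and its Hilbert series is known \cite{FK}, \cite{AG}, \cite{GHV}. With $[m]=1+t+\dots+t^{m-1}$, it is
\begin{equation}\label{hilbert}
[2]^2[3],\qquad [2]^2[3]^2[4]^2,\qquad [4]^4[5]^2[6]^4
\end{equation}
for $|X|=3$, $6$, $10$ respectively.

If $|X|\le6$, then $H$ is a cocycle deformation of $\mH$ \cite[Corollary 7.8]{GM}, \cite{GV1}, \cite{GV2}. In that case exact module categories over $\Rep(H)$ and $\Rep(\mH)$ correspond bijectively, and one may take $H=\mH$. Theorem \ref{main} does not use this reduction.

\begin{lema}\label{nohom}
$\Hom_\mE(W,S)=0$ for every subobject $W\subseteq V_S$.
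\end{lema}

\begin{proof}
By semisimplicity we may take $W=V_S$. A morphism sends $x_i$ into $S_{g_i}$, which is zero unless $g_i\in F$. If $g_i\in F$, then $e_{g_i}$ commutes with $S_{g_i}$ and anticommutes with $x_i$. In both cases $x_i$ is sent to $0$.
\end{proof}

\section{Coideal subalgebras and their twisted versions}\label{sec:coideal}

For $\psi=1$, the homogeneous subalgebras of $R_S$ are the homogeneous left coideal subalgebras of $\mH$ with degree zero part $\ku F$. We determine them for all $F$ and $\psi$. Divisibility of Hilbert series is also used in \cite{BLM} and \cite{HS}. Here it bounds the degree of a first new generator.

\begin{lema}\label{bound}
Let $K\subseteq R_S$ be a homogeneous subalgebra and $W=K(1)$. If $K\ne K_W$, then $K(j)\ne K_W(j)$ for some $j\le3$. If $|X|\le6$, this holds with $j=2$.
\end{lema}

\begin{proof}
Put $\ell=4$ if $|X|\le6$, and $\ell=6$ otherwise. Apply Lemma \ref{divide} to $K_W\subseteq K\subseteq R_S$. The quotient $f=\Hilb_K/\Hilb_{K_W}$ is a polynomial with non-negative integer coefficients and constant term $1$, and it divides \eqref{hilbert}. So $f$ is a product of cyclotomic polynomials $\Phi_m$ with $2\le m\le\ell$, and
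\[
f=\prod_{j=1}^{\ell}(1-t^j)^{b_j},\qquad b_j\in\Z.
\]
For $j>\ell/2$, the exponent $b_j$ is the multiplicity of $\Phi_j$ in $f$, so $b_j\ge0$. Let $j$ be least with $b_j\ne0$. Then $f=1-b_jt^j+\cdots$, which forces $b_j<0$. Thus $j\le\ell/2$ and $K(j)\ne K_W(j)$. Finally $j\ne1$, because $K(1)=W$.
\end{proof}

In degree three we need the following lemma, which is proved in the Appendix. Write $c_1=c\ot\id$ and $c_2=\id\ot c$. Over $\mathbb C$ we give $V^{\ot n}$ the Hermitian product for which the words in the $x_i$ are orthonormal.

\begin{lema}\label{positive}
Let $\ku=\mathbb C$, $X=\mO_2^5$ and $0\ne u\in\im\Omega_3$. Then $\re\langle u,c_2c_1u\rangle\ge0$. If equality holds, then $\re\langle u,c_1c_2c_1u\rangle<0$.
\end{lema}

\begin{teo}\label{degree1}
The map $W\mapsto K_W$ is a bijection from the subobjects of $V_S$ to the homogeneous subalgebras of $R_S$. In particular, every homogeneous left coideal subalgebra of $\mH$ is generated in degrees $0$ and $1$.
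\end{teo}

\begin{proof}
Let $K$ be a homogeneous subalgebra and $W=K(1)$. By Lemma \ref{bound}, it suffices to prove $\dim K(n)\le\dim K_W(n)$ for $n=2$ and, when $X=\mO_2^5$, for $n=3$.

All data are defined over a finitely generated subfield of $\ku$, so we may assume $\ku=\mathbb C$. Rescale the $e_f$ so that $|\psi|=1$. Averaging gives a $G$-invariant Hermitian product on $V$ in which the $x_i$ are orthogonal. They have equal norms, because the $g_j$ permute them transitively up to sign. So $G$ acts unitarily for the product chosen above. Extend that product to $V^{\ot n}\ot S$ by taking the $e_f$ orthonormal. Multiplication by $e_f$ on either side is unitary, and distinct $G$-degrees are orthogonal. Hence the orthogonal projection $p$ of $V_S$ onto $W$ is a morphism in $\mE$.

Let $p_i$ be $p$ acting on the $i$-th factor of $V_S^{\ot_Sn}=V^{\ot n}\ot S$, and let $c_i$ act on $V^{\ot n}$ as usual. Since $c\ot\id_S$ is a morphism in $\mE$, the $p_i$ commute with each other, and $p_i$ commutes with $c_j$ for $i\ne j,j+1$. We claim that
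\begin{equation}\label{natural}
c_ip_i=p_{i+1}c_i.
\end{equation}
Indeed, $V_S$ is free on $V$ both as a left and as a right $S$-module. So $V_S\ot_SV_S$ is identified with $V_S\ot V$, where $p_1=p\ot\id$, and with $V\ot V_S$, where $p_2=\id\ot p$. From the first model to the second, $c$ is the map $u\ot v\mapsto g\cdot v\ot u$ for $u\in(V_S)_g$. As $p$ preserves $G$-degrees, \eqref{natural} follows. The $c_i$ are unitary and $p_n$ is self-adjoint, so all the $p_i$ are self-adjoint.

The map $\partial^n$ embeds $K(n)$ in
\[
U_n=(\im\Omega_n\ot S)\cap\im p_n.
\]
We show that $p_1\cdots p_n$ is injective on $U_n$.

Let $u\in U_2$ with $p_1p_2u=0$. Then $p_1u=0$, and
\[
\langle u,cu\rangle=\langle u,p_2cu\rangle=\langle u,cp_1u\rangle=0.
\]
By \eqref{eigen}, $\re\langle u,cu\rangle\ge\frac12\|u\|^2$. Hence $u=0$.

Let $u\in U_3$ with $p_1p_2p_3u=0$, and put $u'=p_1u$. We have $\im\Omega_3\subseteq\im(1+c_2)$, and $p_1$ commutes with $c_2$, so $u'\in\im(1+c_2)$. Also $p_2u'=0$ and $p_3u'=u'$. The previous argument, applied to $c_2$, gives $u'=0$. For $b=c_2c_1$ and for $b=c_1c_2c_1$ we have $p_3b=bp_1$, whence
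\[
\langle u,bu\rangle=\langle u,bp_1u\rangle=0.
\]
Write $u=\sum_fu_f\ot e_f$. The first assertion of Lemma \ref{positive} gives $\re\langle u_f,c_2c_1u_f\rangle=0$ for all $f$, and the second then gives $u=0$.

Finally, the adjoint of $\Omega_n$ is $\Delta^{-1}\Omega_n$, where $\Delta=c_1$ for $n=2$ and $\Delta=c_1c_2c_1$ for $n=3$. The operator $p_1\cdots p_n$ is the orthogonal projection onto $W^{\ot_Sn}$. Taking adjoints,
\[
\dim K(n)\le\dim\im(p_1\cdots p_n\Omega_n)=\dim\im(\Omega_np_1\cdots p_n)=\dim K_W(n).\qedhere
\]
\end{proof}

\section{Representations of $\Rep(H)$}\label{sec:main}

\subsection{$H$-comodule algebras}

An \emph{isomorphism of pairs} $(S,W)\to(S',W')$ consists of an element $g\in G$ and an algebra isomorphism $\varphi:S\to S'$ with $\varphi(S_f)=S'_{gfg^{-1}}$, such that the algebra isomorphism
\begin{equation}\label{Phi}
\Phi:T(V)\#S\to T(V)\#S',\qquad xs\mapsto(g\cdot x)\varphi(s),
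\end{equation}
sends $W$ onto $W'$. The group $\Aut(S,W)$ is finite.

Fix a pair $(S,W)$. Put $T=T_S(W)$ and $K=K_W=T/I$. Choose graded complements in $\mE$,
\[
T=I\oplus N,\qquad I=(WI+IW)\oplus\mR.
\]
By averaging, we take them stable under $\Aut(S,W)$. Thus $N$ is a space of normal forms, with $N(0)=S$ and $N(1)=W$, and $\mR$ is a minimal space of relations of $K$. Both are finite-dimensional.

Let $\kappa:\mR\to N$ be an $S$-bimodule map that \emph{lowers degrees}, that is, $\kappa(\mR(m))\subseteq N_{\le m-1}$. Let $J$ be the ideal of $T$ generated by all $r-\kappa(r)$. Let $J_m$ be the span of the products $a(r-\kappa(r))b$ with $\deg a+\deg r+\deg b\le m$. By induction on $m$,
\begin{equation}\label{span}
T_{\le m}=N_{\le m}+J_m.
\end{equation}

\begin{defi}\label{def:comp}
The map $\kappa$ is \emph{admissible} if $J$ is $H$-costable and $J\ne T$. Its \emph{constant term} is the morphism $\xi\in\Hom_\mE(\mR,S)$ that sends $r\in\mR_g$ to the component of $\kappa(r)$ in $S_g$. A morphism $\xi$ is \emph{compatible} if it is the constant term of an admissible map. We write $\Xi_H(S,W)$ for the set of compatible morphisms.
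\end{defi}

\begin{lema}\label{flat}
Let $\kappa$ be admissible. Then $A=T/J$ is right $H$-simple, $\gr A\simeq K$, $T=N\oplus J$ and $J\cap T_{\le m}=J_m$. Moreover, $\kappa$ is determined by its constant term.
\end{lema}

\begin{proof}
The projection sends $T_{\le m}$ into $A_m$. It induces a map of graded $\mH$-comodule algebras $T\to\gr A$ that kills $\mR$. The resulting map $K\to\gr A$ is injective, because $K$ is $\mH$-simple and $A\ne0$. By \eqref{span}, $\dim A\le\dim K$. So this map is bijective and $T=N\oplus J$. Then \eqref{span} gives $J\cap T_{\le m}=J_m$. A nonzero costable right ideal of $A$ meets $A_0=S$, hence contains a unit.

Let $\kappa'$ be admissible with the same constant term, and suppose that $\kappa=\kappa'$ in degrees less than $m$. Then both maps define the same space $J_{m-1}$. For $r\in\mR(m)_g$ we have $\lambda(r)\in g\ot r+H\ot T_{\le m-1}$. Therefore
\[
\lambda(r-\kappa(r))-g\ot(r-\kappa(r))\in H\ot(J\cap T_{\le m-1})=H\ot J_{m-1},
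\]
and likewise for $\kappa'$. Subtracting, the element $d=\kappa(r)-\kappa'(r)\in N$ satisfies $\lambda(d)=g\ot d$ in $A$. So $d\in S_g$, and $d=0$ because the constant terms agree.
\end{proof}

For $\xi\in\Xi_H(S,W)$ we may therefore define
\[
\Ac(S,W,\xi)=T_S(W)/\langle r-\kappa(r):r\in\mR\rangle,
\]
where $\kappa$ is the admissible map with constant term $\xi$.

We now express admissibility by equations when $H=\mH$. In this case a costable ideal is $G$-graded, so admissible maps are morphisms in $\mE$. The argument adapts the usual treatment of PBW deformations \cite{BG}, \cite{CS}. Deforming relations one degree at a time is also the method of \cite{AAGMV}.

Put $P=T\ot_S\mR\ot_ST$. Let $\mu:P\to I$ be the multiplication, and set $\hat\kappa(a\ot r\ot b)=a\kappa(r)b$. The $T$-bimodule $\ker\mu$ is generated by the \emph{trivial syzygies} $ra\ot r'\ot1-1\ot r\ot ar'$ together with a finite-dimensional graded subobject
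\[
Z\simeq\Tor_3^K(S,S).
\]
To see this, note that $IP+PI$ equals $IP$ modulo trivial syzygies, and that $IP\cap\ker\mu=I\ker\mu$ because $I$ is projective over $T$. So the quotient of $\ker\mu$ by $I\ker\mu$ and the trivial syzygies is the kernel of
\[
K\ot_S\mR\ot_SK\longrightarrow I/I^2\subseteq K\ot_SW\ot_SK.
\]
This is the third syzygy in the minimal bimodule resolution of $K$. Lift its minimal generators and apply the graded Nakayama lemma.

\begin{prop}\label{equations}
Let $H=\mH$. A degree-lowering morphism $\kappa:\mR\to N$ in $\mE$ is admissible if and only if, for all $m$,
\begin{align*}
(\mathrm a_m)&\qquad \partial(r-\kappa(r))\in V\ot J_{m-1}\quad\text{for } r\in\mR(m),\\
(\mathrm b_m)&\qquad \hat\kappa(Z(m))\subseteq J_{m-1}.
\end{align*}
If $(\mathrm a_j)$ holds for $j\le m$ and $(\mathrm b_j)$ holds for $j<m$, then
\begin{equation}\label{obstruction}
N\cap J_{m-1}=0\qquad\text{and}\qquad\hat\kappa(Z(m))\subseteq S+J_{m-1}.
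\end{equation}
\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{flat}. By \eqref{leibniz}, the conditions $(\mathrm a_j)$ for $j\le m$ give $\partial J_m\subseteq V\ot J_{m-1}$. The map $\hat\kappa$ sends a trivial syzygy of degree $j$ to
\[
(r-\kappa(r))a\kappa(r')-\kappa(r)a(r'-\kappa(r'))\in J_{j-1}.
\]
So the conditions $(\mathrm b_i)$ for $i\le j$ give $\hat\kappa((\ker\mu)(j))\subseteq J_{j-1}$, which means $J_j\cap T_{\le j-1}=J_{j-1}$. If all the conditions hold, then $J$ is costable and $J\cap S=J_0=0$.

Under the hypotheses of the last assertion, the same equalities show that every nonzero element of $J_{m-1}$ has its leading term in $I$. Hence $N\cap J_{m-1}=0$. Let $z\in Z(m)$. Then $\hat\kappa(z)\in J_m\cap T_{\le m-1}$, and by \eqref{span} it is congruent modulo $J_{m-1}$ to some $\nu\in N\cap J_m$. Thus $\partial\nu\in V\ot J_{m-1}$, and $\partial$ sends the leading term of $\nu$ into $V\ot I$. Since $\partial$ is injective on $K(j)$ for $j>0$, we get $\nu\in S$.
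\end{proof}

Only finitely many of these conditions are non-empty, and $J_{m-1}$ involves only the values of $\kappa$ in degrees less than $m$. So $(\mathrm a_m)$ is a linear system for $\kappa$ on $\mR(m)$ in terms of the earlier values. For $H=\mH$, the morphism $\xi=0$ is always compatible and gives $K_W$.

\subsection{Module categories over $\Rep(H)$}

\begin{teo}\label{main}
Let $V$ be a principal realization of one of the pairs \eqref{list} over a finite group $G$, and let $H$ be a Hopf algebra with $\gr H=\B(V)\#\ku G$.
\begin{itemize}
\item[1.] The exact indecomposable module categories over $\Rep(H)$ are, up to equivalence, the categories ${}_{\Ac(S,W,\xi)}\Mo$, where
\begin{itemize}
\item[(i)] $S=\ku_\psi F$, with $F\le G$ and $\psi\in Z^2(F,\ku^\times)$,
\item[(ii)] $W$ is a $G$-graded $S$-subbimodule of $V\ot S$,
\item[(iii)] $\xi\in\Xi_H(S,W)$.
\end{itemize}
\item[2.] This gives a bijection between their equivalence classes and
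\[
\coprod_{(S,W)}\Xi_H(S,W)/\Aut(S,W),
\]
where $(S,W)$ runs over representatives of the isomorphism classes of pairs, and $(g,\varphi)$ acts by $\xi\mapsto\varphi\,\xi\,\Phi^{-1}$.
\end{itemize}
\end{teo}

\begin{proof}
1. By Lemma \ref{flat}, each $\Ac(S,W,\xi)$ is right $H$-simple. Conversely, let $A$ be right $H$-simple and $S=A_0$. By Proposition \ref{embed} and Theorem \ref{degree1}, $\gr A=K_W$ for a unique $W\subseteq V_S$.

The space $A_1$ is an $S$-bimodule and a comodule over $H_1=\mH(0)\oplus\mH(1)$. So it is an object of $\mE$, and there is an exact sequence
\[
0\to S\to A_1\xrightarrow{\ \partial\ }W\to0
\]
in $\mE$. It splits, and by Lemma \ref{nohom} it has exactly one section $\sigma$. If $w=\sum_fv_fe_f\in W_g$, then
\[
\lambda(\sigma(w))=g\ot\sigma(w)+\sum_fv_ff\ot e_f,
\]
which is the formula for $\lambda(w)$ in $T=T_S(W)$. Hence $\sigma$ extends to a map of $H$-comodule algebras $\pi:T\to A$, and $\gr\pi$ is the projection $T\to K_W$. Note that $W$ and $\pi$ depend only on $A$ and on the identification $A_0=S$.

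It follows that $\pi$ restricts to bijections $N_{\le m}\to A_m$, and that $\pi(\mR(m))\subseteq A_{m-1}$. Define $\kappa:\mR\to N$ by $\pi(\kappa(r))=\pi(r)$. This is a degree-lowering bimodule map with $J\subseteq\ker\pi$. By \eqref{span}, $J=\ker\pi$. So $\kappa$ is admissible, and $A\simeq\Ac(S,W,\xi)$ for its constant term $\xi$.

2. The map \eqref{Phi} is an isomorphism of comodule algebras ${}^g(T(V)\#S)\to T(V)\#S'$. For $A=T_S(W)/J$ it induces
\begin{equation}\label{transport}
{}^gA\simeq T_{S'}(\Phi W)/\Phi J.
\end{equation}
By Theorem \ref{morita}, isomorphic pairs give the same module categories. If $(g,\varphi)\in\Aut(S,W)$, then $\Phi J$ is the ideal of the admissible map $\Phi\kappa\Phi^{-1}$, whose constant term is $\varphi\xi\Phi^{-1}$. So the stated map is well defined and surjective.

Suppose that $A=\Ac(S,W,\xi)$ and $A'=\Ac(S',W',\xi')$ give equivalent module categories. By Theorem \ref{morita} there is an isomorphism ${}^gA\to A'$. Let $\varphi:S\to S'$ be its restriction to the socles. By \eqref{transport} we obtain an isomorphism $T_{S'}(\Phi W)/\Phi J\to T_{S'}(W')/J'$ that is the identity on $S'$. Since $W$ and $\pi$ in part 1 are canonical, $\Phi W=W'$ and $\Phi J=J'$. So the pairs are isomorphic, and if they are equal, then $\xi'=\varphi\xi\Phi^{-1}$.
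\end{proof}

\subsection{Module categories over $\B(\mO_2^3,-1)\#\ku G$}

In this subsection $(X,q)=(\mO_2^3,-1)$, $H=\mH$, and $G$ is arbitrary. Identify $X$ with $\Z/3$, so that $g_i\cdot x_j=-x_{-i-j}$. The relations of $\B(V)$ are
\begin{equation}\label{fk3}
x_i^2=0,\qquad x_0x_1+x_1x_2+x_2x_0=0=x_1x_0+x_2x_1+x_0x_2.
\end{equation}
Let $\omega$ be a primitive cube root of $1$. From $g_ig_j=g_{-i-j}g_i$ it follows that neither $g_i^2$ nor $h=g_{i+1}^{-1}g_i$ depends on $i$. Moreover $h^3=1$, $g_ih^i=g_0$ and $h\cdot x_j=x_{j-1}$. If $h\in F$, let $e$ be a multiple of $e_h$ with $e^3=1$. Define a right $S$-basis of $V_S$ by
\[
u_k=x_k\quad\text{if }h\notin F,\qquad\qquad u_k=\sum_{i\in\Z/3}\omega^{ki}x_ie^i\quad\text{if }h\in F.
\]

\begin{lema}\label{fourier}
The $u_k$ satisfy the relations \eqref{fk3} in $R_S$. Every subobject of $V_S$ has the form $W=\bigoplus_{k\in Y}u_kS$ with $Y\subseteq\Z/3$. If $|Y|\ne2$, then $\mR=\mR(2)$. If $Y=\{k,l\}$, then $I$ is minimally generated by $u_k^2$, $u_l^2$ and $\rho=u_ku_lu_k-u_lu_ku_l$.
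\end{lema}

\begin{proof}
If $h\notin F$, the cosets $g_iF$ are distinct. The $G$-homogeneous components of $V_S$ then have dimension at most one, and the first two claims are clear.

Let $h\in F$. Then $V_S=(V_S)_{g_0}S$, the $u_k$ form a basis of $(V_S)_{g_0}$, and $eu_ke=\omega^ku_k$. These eigenvalues are distinct, which gives the form of $W$. A direct computation gives
\[
u_ku_l=\sum_{i,r}\omega^{(k-l)i+lr}x_ix_{i+r}e^r.
\]
So $u_k^2=\sum_r\omega^{kr}\bigl(\sum_ix_ix_{i+r}\bigr)e^r=0$ and $\sum_lu_{l+s}u_l=3\sum_i\omega^{si}x_i^2=0$ in $R_S$.

In both cases $x_k\mapsto u_k$ induces a surjection $\B(V)\ot S\to R_S$, which is bijective by dimension. Thus $I$ is obtained from the ideal of relations among the $x_k$, $k\in Y$, by substituting $u_k$ for $x_k$ and tensoring with $S$. For $|Y|\le2$ those relations are given in \cite[Corollary 6.8]{GM}.
\end{proof}

\begin{teo}\label{twelve}
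If $\rk W\ne2$, then $\Xi_\mH(S,W)=\Hom_\mE(\mR,S)$. If $W=u_kS\oplus u_lS$, then
\[
\Xi_\mH(S,W)=\{\xi\in\Hom_\mE(\mR,S):\xi(u_k^2)=\xi(u_l^2)\}.
\]
\end{teo}

\begin{proof}
We use Proposition \ref{equations}. Since $\partial\mR(2)\subseteq V\ot I(1)=0$, condition $(\mathrm a_2)$ says that $\kappa=\xi$ on $\mR(2)$. The case $W=0$ is trivial.

Let $\rk W$ be $1$ or $3$. Then $Z=Z(3)$. In rank $1$ this holds because $K=T/\langle W\ot_SW\rangle$. In rank $3$ it follows from \cite{SV}: the Yoneda algebra of $\B(V)$ is a polynomial ring over the quadratic dual in one variable of cohomological degree $4$, so $\Tor_3^{\B(V)}(\ku,\ku)$ lies in degree $3$. For $\kappa=\xi$, \eqref{obstruction} gives $\hat\kappa(Z)\subseteq W\cap(S+J_2)=0$. Hence every $\xi$ is compatible.

Let $W=u_kS\oplus u_lS$, and let $j$ be the third index. Extend $\xi|_{\mR(2)}$ to a morphism $\tilde\xi$ on the quadratic relations of $R_S$. By the previous case we have the algebra $\tilde A=\Ac(S,V_S,\tilde\xi)$, which contains $S\oplus V_S$. Since $R_S$ is quadratic, the image $\bar r\in\tilde A$ of any $r\in I(3)$ lies in $V_S$. Also $\partial r\in V\ot\mR(2)$, and applying $\partial$ in $\tilde A$ gives $\bar r=(\id\ot\xi)\partial r$. So $(\mathrm a_3)$ reads $\partial\kappa(r)\equiv\bar r$ modulo $V\ot J_2$. As $\partial$ is injective on $K(2)$, this means
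\begin{equation}\label{cubic}
\bar r\in W\quad\text{and}\quad\kappa(r)=\bar r+\xi(r),\qquad r\in\mR(3).
\end{equation}
The image of $WI(2)+I(2)W$ in $\tilde A$ lies in $W$. Hence the first condition in \eqref{cubic} is equivalent to $\bar\rho\in W$.

Put $a_k=\xi(u_k^2)$, $a_l=\xi(u_l^2)$ and $\beta=\tilde\xi(u_ku_l+u_lu_j+u_ju_k)$. Substituting for $u_ku_l$ in both terms of $\rho$, we find
\begin{equation}\label{rhobar}
\bar\rho=\beta u_k-u_l\beta+a_lu_j-u_ja_k.
\end{equation}
The element $a_l$ commutes with $V$, since its $G$-degree $g_0^2$ acts trivially on $V$. If $h\in F$, it also commutes with $e$, because $u_l^2$ does. Thus $\bar\rho\equiv u_j(a_l-a_k)$ modulo $W$, and the condition $a_k=a_l$ is necessary.

Assume $a_k=a_l$, and define $\kappa$ by \eqref{cubic}. All the conditions $(\mathrm a_m)$ hold. If $\xi$ vanishes on $\mR(3)$, the map $T\to\tilde A$ kills $J$. Then $J\ne T$, and $\kappa$ is admissible.

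It remains to vary $\xi$ on $\mR(3)$. By Lemma \ref{divide},
\[
\Tor_3^K(S,S)\simeq\Tor_3^{R_S}(S,Q),\qquad Q=R_S\ot_KS,\qquad\Hilb_Q=\frac{[2]^2[3]}{[2][3]}=1+t.
\]
The exact sequence $0\to Q(1)\to Q\to S\to0$ and the result of \cite{SV} give $Z=Z(3)\oplus Z(4)$. Condition $(\mathrm b_3)$ does not involve $\mR(3)$, by minimality of $\mR$, so it still holds. For $z\in Z(4)$, changing $\xi$ on $\mR(3)$ changes $\hat\kappa(z)$ by an element $w\in W$. The old value lies in $J_3$, and by \eqref{obstruction} the new one lies in $S+J_3$. Both values lie in $T_{\le2}$, and $J_3\cap T_{\le2}=J_2$ is the same for the two maps. So $w\in W\cap(S+J_2)=0$, and $(\mathrm b_4)$ still holds.
\end{proof}

\begin{cor}\label{s3}
Let $G=\s_3$. Choose
\[
F\in\{1,\langle g_0\rangle,\langle h\rangle,\s_3\},\qquad Y\in\{\emptyset,\{0\},\{1,2\},\{0,1,2\}\}.
\]
Let $A$ be the algebra generated by $\ku F$ and $y_k$, $k\in Y$, with relations
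\[
g_0y_kg_0=-y_{-k}\ \text{ if }g_0\in F,\qquad hy_kh=\omega^ky_k\ \text{ if }h\in F,
\]
and the following ones, where $a,b,a_k\in\ku$.
\begin{itemize}
\item[1.] If $Y=\{0\}$: $y_0^2=a$.
\item[2.] If $Y=\{1,2\}$: $y_1^2=y_2^2=a$ and $y_1y_2y_1-y_2y_1y_2=b\,g_0$, with $b=0$ if $g_0\notin F$.
\item[3.] If $Y=\{0,1,2\}$: $y_k^2=a_k$, with $a_1=a_2$ if $g_0\in F$, and
\[
y_0y_1+y_1y_2+y_2y_0=0=y_1y_0+y_2y_1+y_0y_2.
\]
\end{itemize}
Give $A$ the coaction with $\lambda(f)=f\ot f$ for $f\in F$ and
\[
\lambda(y_k)=\begin{cases}g_k\ot y_k+x_k\ot1,&h\notin F,\\ g_0\ot y_k+\sum_i\omega^{ki}x_ih^i\ot h^i,&h\in F.\end{cases}
\]
The categories ${}_A\Mo$ in these sixteen families are, up to equivalence, all the exact indecomposable module categories over $\Rep(\B(\mO_2^3,-1)\#\ku\s_3)$. The only equivalences among them come from $b\mapsto-b$ and, when $g_0\notin F$, from permutations of $(a_0,a_1,a_2)$.
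\end{cor}

\begin{proof}
The four subgroups represent the conjugacy classes, and $H^2(F,\ku^\times)=0$ for each. We have $g_0u_kg_0=-u_{-k}$. So the subobjects of $V_S$ correspond to all subsets $Y$ if $g_0\notin F$, and to the subsets with $Y=-Y$ if $g_0\in F$.

The squares $u_k^2$ have trivial $G$-degree, are permuted by $g_0$, and commute with $h$ if $h\in F$. Every morphism to $S$ kills the three-term relations. Indeed, if $h\notin F$ their $G$-degrees are not in $F$. If $h\in F$ they have trivial $G$-degree, and conjugation by $h$ multiplies them by $\omega^{\pm1}$. In particular $\bar\rho=0$ in \eqref{rhobar}. For $Y=\{1,2\}$, the element $\rho$ has $G$-degree $g_0$, commutes with $g_0$, and satisfies $h\rho h=\rho$ if $h\in F$. So we may take $\mR(3)=\rho S$, and $\xi(\rho)$ is an arbitrary multiple of $g_0$ if $g_0\in F$ and is zero otherwise. Theorem \ref{twelve} now gives the presentations, with $y_k$ the image of $u_k$.

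Conjugation by an element of $F$ fixes $W$ and $\xi$. The remaining identifications come from the normalizer of $F$ and from its characters. For $F=1$, the group $\s_3$ permutes the $u_k$ up to sign. For $F=\langle h\rangle$, the automorphism $h\mapsto\omega h$ of $S$ sends $u_k$ to $u_{k+1}$, and $g_0$ sends $u_k$ to $-u_{-k}$. If $g_0\in F$, then $F$ is its own normalizer, and the sign character fixes the $u_k$ and changes the sign of $b$. Apply Theorem \ref{main}.
\end{proof}

\subsection{Some module categories over $\s_4$ and $\s_5$}

Here $H=\mH$, $G=\s_n$ and $X=\mO_2^n$.

\begin{exa}\label{exa:line}
Let $n=4,5$, $f=(12)(34)$ and $S=\ku\langle f\rangle$. For $(\alpha:\beta)\in\mathbb P^1$ put $z=\alpha x_{(12)}+\beta x_{(34)}f$. This element has $G$-degree $(12)$. Conjugation by $f$ fixes it if $q=-1$ and changes its sign if $q=\chi$. So $W=zS$ is a subobject. In both cases $z^2=0$ in $R_S$, and $\dim K_W=4$. By Theorem \ref{main}, the categories ${}_{K_W}\Mo$ form a family over $\mathbb P^1$ in which each equivalence class occurs only finitely often.
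\end{exa}

\begin{exa}\label{exa:dunkl}
Let $n=3,4,5$, $q=\chi$ and $S=\ku\s_n$. Write $x_{ij}=-x_{ji}=x_{(ij)}$ for $i<j$. The elements
\[
\theta_i=\sum_{j\ne i}x_{ij}\,(ij)\in V_S
\]
are a version of the Dunkl elements, which generate the coinvariant algebra of $\s_n$ by \cite{FK}. They have trivial $G$-degree and sum zero, and conjugation permutes them. Let $\mathfrak h$ be their span and $W=\mathfrak hS$, so that $\rk W=n-1$.

Let $D_{ij}(p)=(p-(ij)\cdot p)/(\theta_i-\theta_j)$ be the divided differences on $\operatorname{Sym}(\mathfrak h)$. By \eqref{leibniz} and induction, modulo commutators,
\[
\partial p=\sum_{i<j}x_{ij}\ot D_{ij}(p)\,(ij),\qquad p\in T(\mathfrak h).
\]
Let $\epsilon_k$ be the elementary symmetric polynomials in the $\theta_i$. It follows that
\[
A^\gamma=\operatorname{Sym}(\mathfrak h)/\langle\epsilon_k-\gamma_k:2\le k\le n\rangle\ \#\ \ku\s_n
\]
is an $\mH$-comodule algebra of dimension $(n!)^2$ for every $\gamma\in\ku^{n-1}$.

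For $\gamma=0$, an element of the coinvariant algebra killed by all $D_{ij}$ is invariant, hence scalar. So $A^0\simeq K_W$ by Proposition \ref{embed}, and we may take $\mR=(\Lambda^2\mathfrak h\oplus\bigoplus_k\ku\epsilon_k)S$. As $\Lambda^2\mathfrak h$ has no invariants,
\[
\Xi_\mH(S,W)=\Hom_\mE(\mR,S)=\ku^{n-1}.
\]
For generic $\gamma$ the equations $\epsilon_k=\gamma_k$ define a free orbit, and $A^\gamma$ is a matrix algebra. These module categories are fiber functors on $\Rep(\mH)$.
\end{exa}

\begin{rmk}\label{rmk:missing}
The algebras $\mathcal B(Y,F,\psi,\xi)$ of \cite[Theorem 7.11]{GM} are generated by $S$ and lifts of the $x_i$, $i\in Y$. Their bimodule $W$ is therefore zero or contains some $x_i$, and this property is preserved by isomorphisms of pairs. So that theorem misses Example \ref{exa:line} for $\alpha\beta\ne0$, Example \ref{exa:dunkl}, and the families of Corollary \ref{s3} with $h\in F$ and $|Y|=1,2$. Those algebras are also $\Z/2$-graded, with $S$ even and the lifts odd. Hence the algebras of Corollary \ref{s3} with $F=\langle g_0\rangle$ and $b\ne0$ are missing too.
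\end{rmk}

\section{Appendix: proof of Lemma \ref{positive}}

The cocycles $\chi$ and $-1$ are twist-equivalent \cite{Ve}, so they give isomorphic representations of the braid group on $V^{\ot3}$ \cite{AFGV}. Isomorphic unitary representations are unitarily isomorphic. We may therefore take $q=-1$.

Identify the basis of $V^{\ot3}$ with $X^3$. Then $c_i=-d_i$, where
\[
d_1(a,b,e)=(a\rhd b,a,e),\qquad d_2(a,b,e)=(a,b\rhd e,b).
\]
In particular $c_2c_1(a,b,e)=(a\rhd b,a\rhd e,a)$. Since $\im\Omega_3\subseteq\im(1-d_1)\cap\im(1-d_2)$, the vector $u$ has the following property:
\begin{equation}\label{sums}
\text{its coefficients sum to zero on each orbit of $d_1$ and of $d_2$.}
\end{equation}
We prove the lemma for every nonzero $u$ satisfying \eqref{sums}. Such a $u$ vanishes on triples with two equal adjacent entries. The property and both forms split over the orbits of $\langle d_1,d_2\rangle$. So we may fix the product of the triples in the support of $u$, and the subgroup that their entries generate. There are four cases.

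\medbreak
1. \emph{The subgroup is abelian.} In $\s_5$ there are then at most two distinct entries. The $d_1$-orbit of $(a,b,a)$ is $\{(a,b,a),(b,a,a)\}$, so $u=0$.

\medbreak
2. \emph{The subgroup is $\s_3$.} Let its transpositions be $a,b,e$, and let the product be $a$. By \eqref{sums},
\[
u=\alpha\bigl((b,e,b)+(e,b,e)-(b,a,e)-(e,a,b)\bigr).
\]
The operator $c_2c_1$ exchanges the last two triples and moves the first two out of the support. So $\langle u,c_2c_1u\rangle=2|\alpha|^2>0$.

\medbreak
3. \emph{The subgroup is $\s_3\times\langle z\rangle$, with $z$ a transposition.} By \eqref{sums},
\[
u=\sum_{a,b}v_{ab}\bigl((a,b,z)-(a,z,b)+(z,a,b)\bigr),
\]
where $a,b$ run over the transpositions of $\s_3$ and $v=\sum v_{ab}\,x_a\ot x_b\in\im(1+c)$. Then $\langle u,c_2c_1u\rangle=\|v\|^2+2\langle v,cv\rangle$. This has positive real part by \eqref{eigen}.

\medbreak
4. \emph{The subgroup is $\s_4$.} We may assume that the product is $(1234)$. For $k\in\Z/4$ put $s_k=(k\ k{+}1)$ and $t_k=(k\ k{+}2)$. The sixteen triples are
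\begin{align*}
A_k&=(s_k,s_{k+1},s_{k+2}),&B_k&=(s_k,t_{k+1},s_{k+1}),\\
C_k&=(s_k,s_{k+2},t_{k+1}),&D_k&=(t_k,s_k,s_{k+2}),
\end{align*}
and
\begin{align*}
d_1&:\ A_k\mapsto D_k\mapsto B_{k+1}\mapsto A_k,&&C_k\mapsto C_{k+2},\\
d_2&:\ A_k\mapsto B_k\mapsto C_k\mapsto A_k,&&D_k\mapsto D_{k+2}.
\end{align*}
The shift $k\mapsto k+1$ is unitary and commutes with $d_1$ and $d_2$, so we may work in one of its eigenspaces. Fix $\zeta$ with $\zeta^4=1$, put $A=\frac12\sum_k\zeta^kA_k$, and define $B,C,D$ likewise. These vectors are orthonormal, and
\[
d_1:(A,B,C,D)\mapsto(D,\zeta A,\zeta^2C,\zeta^{-1}B),\quad
d_2:(A,B,C,D)\mapsto(B,C,A,\zeta^2D).
\]
For $u=\alpha A+\beta B+\gamma C+\delta D$, property \eqref{sums} reads
\[
\alpha+\beta+\gamma=0,\qquad\alpha+\zeta\beta+\delta=0,\qquad(1+\zeta^2)\gamma=(1+\zeta^2)\delta=0.
\]
If $\zeta=-1$, then $u=0$. If $\zeta=1$, then $u=\alpha(A-B)$ and $\langle u,c_2c_1u\rangle=|\alpha|^2>0$.

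Let $\zeta^2=-1$. Then $c_2c_1u=-\gamma A+\zeta\beta B-\zeta\delta C-\alpha D$. Substituting $\gamma=-\alpha-\beta$ and $\delta=-\alpha-\zeta\beta$ gives
\[
\re\langle u,c_2c_1u\rangle=2|\alpha|^2+|\beta|^2+2\re\bigl((1+\zeta)\bar\alpha\beta\bigr)=|\beta+(1-\zeta)\alpha|^2\ge0.
\]
If this vanishes, then
\[
u=\alpha\bigl(A+(\zeta-1)B-\zeta C+\zeta D\bigr),\quad
c_1c_2c_1u=-\alpha\bigl((1-\zeta)A+\zeta B-C+\zeta D\bigr),
\]
and $\re\langle u,c_1c_2c_1u\rangle=-3|\alpha|^2<0$. This proves the lemma.\qed

\end{document}
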